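# A local proof of the mod p acyclicity of Higson compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dranishnikov, Ferry and Weinberger that a uniformly contractible proper metric space of finite asymptotic dimension has mod $p$ acyclic Higson compactification. The proof is a pigeonhole argument at a single point of the corona, and the metric need not be geodesic. We also shorten the passage from this theorem to the Novikov conjecture.

## §1 Introduction

Compactifications entered the study of the Novikov conjecture with the work of Farrell and Hsiang [FH]. In the form given to it by Carlsson and Pedersen [CP1, CP2], the method asks two things of an equivariant compactification of $E\Gamma$: the action should be small at infinity, and the compactification should be acyclic. The Higson compactification [Ro] has the first property by construction. It fails the second even for Euclidean spaces [K, DF].

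Dranishnikov, Ferry and Weinberger [DFW] discovered that acyclicity with finite coefficients is enough. Their applications are as follows.

**Theorem 1.** *Let $B\Gamma$ be a finite complex, and suppose that $E\Gamma$ has mod 2 acyclic Higson compactification. Then the assembly map $H_*(B\Gamma;\mathbf L(\mathbf Z))\to L_*(\mathbf Z\Gamma)$ is injective after localization at 2.*

**Theorem 2.** *Let $B\Gamma$ be a finite complex and let $\operatorname{asdim}\Gamma<\infty$. Let $R$ be a ring with involution whose $L$-groups are finitely generated and with $K_{-j}(R)=0$ for large $j$, for example $R=\mathbf Z$. Then the assembly map $H_*(B\Gamma;\mathbf L(R))\to L_*(R\Gamma)$ is injective.*

All $L$-theory here has decoration $-\infty$. Other approaches to the Novikov conjecture for these groups are found in [Y, Ba, CG]. What makes the approach of [DFW] work is its acyclicity theorem, and this is the theorem we set out to simplify.

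**Theorem 3 (Main theorem).** *Let $X$ be a uniformly contractible proper metric space of finite asymptotic dimension, with Higson compactification $\bar X$. Then for every finite abelian group $G$,*
$$\check H^0(\bar X;G)=G,\qquad \check H^q(\bar X;G)=0\quad(q>0).$$
*In particular, if $B\Gamma$ is a finite complex and $\operatorname{asdim}\Gamma<\infty$, then $\overline{E\Gamma}$ is mod $p$ acyclic for every $p$.*

This contains Theorems 3 and 3.7 of [DFW], where $X$ is also assumed geodesic. The proof there, the only earlier proof of the general case known to us, constructs a null-homotopy of a map $\bar X\to K(\mathbf Z_p,q)$. It approximates $X$ by a polyhedron with growing simplices, estimates the projection to this polyhedron, and builds a controlled homotopy inverse. It then uses quantitative homotopy theory to make a null-homotopy Lipschitz.

Our proof needs none of these steps. We show that the inclusion $X\to\bar X$ is a cohomology isomorphism locally at each point $\xi$ of the corona. Finite asymptotic dimension gives $\xi$ small neighborhoods which meet $X$ in disjoint unions of bounded open sets. Uniform contractibility kills cohomology of positive degree on these sets. Only degree zero remains, and only there do the coefficients matter.

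The line already shows what happens in degree zero. Let $c$ be the function equal to $k$ on the interval $(4^k,2\cdot4^k)$, and let $\xi$ be a limit point of the midpoints. Then $c$ is locally constant on the trace in $\mathbf R$ of a neighborhood of $\xi$, but it is constant on no such trace. On the other hand, $\xi$ is a limit of the midpoints with $k$ in some one residue class mod $p$, so $c$ mod $p$ is constant near $\xi$. Germs of this kind account for Keesling's classes; see the Remark in §3.

Several ingredients are borrowed. Splicing covers of increasing scale along annuli is a standard device, used in [DKU] and [DFW, Lemma 3.5]. Choosing the even or the odd annuli according to a point of the corona appears in the work of Dranishnikov and Keesling on $\check H^1$ [DK]. Hartmann [H] has applied sheaf theory to the corona and computed its cohomology with finite coefficients for trees and for $\mathbf Z^n$. A comparison theorem for the Stone–Čech compactification is due to Calder [C]. Our contribution is to reduce Theorem 3 to the local statement, Lemma 3.2.

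Section 2 treats the descent to the assembly map. Like [DFW], it starts from the theorem of Carlsson and Pedersen, and this accounts for two points in the statements above. Theorem 1 is announced in [DFW] for $B\Gamma$ of finite type, but is proved there, as here, for finite complexes. The condition on $K_{-j}(R)$ is not displayed in [DFW, Theorem 2], but it is a hypothesis of the Carlsson–Pedersen theorem, and we do not remove it. Section 3 proves Theorem 3, and that proof is independent of Section 2.

## §2 The assembly map at a prime $p$

Let $X$ be a proper metric space with basepoint $x_0$. We write $\|x\|=d(x,x_0)$, and $B_r(x)$ denotes the closed ball. A function $f$ has *decaying variation* if $\operatorname{diam}f(B_r(x))\to0$ as $\|x\|\to\infty$, for each $r$. The *Higson compactification* $\bar X$ is the compact Hausdorff space, containing $X$ as a dense open subset, to which a bounded continuous real function extends exactly when it has decaying variation. The *corona* is $\nu X=\bar X\setminus X$.

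For a compact Hausdorff space $Z$ and a spectrum $\mathbf E$, let
$$\mathbf H(Z;\mathbf E)=\operatorname{holim}_\alpha\,(N_\alpha)_+\wedge\mathbf E$$
be the Čech homology spectrum of [CP2]. Here $N_\alpha$ runs through the nerves of the finite open covers of $Z$, rigidified as in [CP2] so as to form a strict inverse system. Let $\tilde{\mathbf H}(Z;\mathbf E)$ be the fiber of the augmentation to $\mathbf E$. For closed $Y\subset Z$ there is a natural fibration sequence
$$\tilde{\mathbf H}(Z;\mathbf E)\longrightarrow\mathbf H(Z,Y;\mathbf E)\xrightarrow{\ \partial\ }\Sigma\tilde{\mathbf H}(Y;\mathbf E).\tag{1}$$

An equivariant compactification $Z$ of $E\Gamma$ is *small at infinity* if the following holds. Given a compact $K\subset E\Gamma$ and a neighborhood $U$ of a point $y\in Z\setminus E\Gamma$, there is a neighborhood $V$ of $y$ such that every translate of $K$ meeting $V$ lies in $U$.

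For finite $B\Gamma$ we give $E\Gamma$ a path metric lifted from $B\Gamma$. Its Higson compactification is equivariant, since isometries preserve decaying variation. It is small at infinity, since a Urysohn function equal to $1$ at $y$ and to $0$ off $U$ has decaying variation.

The following is the factorization by which Carlsson and Pedersen prove their splitting theorems, in [CP1] for metrizable $Z$ and in [CP2] in general. It involves no acyclicity or dimension hypothesis on $Z$. The superscript $h\Gamma$ denotes homotopy fixed points.

**Theorem 2.1 (Carlsson–Pedersen).** *Let $B\Gamma$ be a finite complex. Let $Z=E\Gamma\sqcup Y$ be an equivariant compactification which is small at infinity, and let $R$ be a ring with involution with $K_{-j}(R)=0$ for large $j$. There is an equivalence*
$$e:B\Gamma_+\wedge\mathbf L(R)\to\mathbf H(Z,Y;\mathbf L(R))^{h\Gamma}$$
*such that $\partial^{h\Gamma}\circ e$ factors, up to homotopy, through the assembly map $A:B\Gamma_+\wedge\mathbf L(R)\to\mathbf L(R\Gamma)$.*

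The next lemma follows the idea of [DFW, §2]. Working directly with the nerves saves us from passing to a metrizable quotient of $Z$.

**Lemma 2.2.** *Let $p$ be a prime and let $Z$ be a compact Hausdorff space whose reduced Čech cohomology with coefficients in $\mathbf Z_p=\mathbf Z/p\mathbf Z$ vanishes. If $p=2$ or $\dim Z<\infty$, then multiplication by $p$ is a self-equivalence of $\tilde{\mathbf H}(Z;\mathbf L(R))$.*

*Proof.* Let $\mathbf E$ be the cofiber of $p:\mathbf L(R)\to\mathbf L(R)$. Its homotopy groups are killed by $p^2$. We must show that $\tilde{\mathbf H}(Z;\mathbf E)$ is contractible. It suffices to show that each inverse system $\tilde H_i(N_\alpha;\mathbf E)$ is pro-zero. Indeed, all derived limits of a pro-zero system vanish [M], so the Bousfield–Kan spectral sequence of the homotopy limit [BK] then has zero $E_2$-term.

The total mod $p$ cohomology of each nerve is finite. Hence every cover has a refinement for which the map of nerves is zero on reduced mod $p$ cohomology. This map is then zero on reduced homology with coefficients in any $\mathbf Z_p$-vector space. If $p^2M=0$, the coefficient sequence $0\to pM\to M\to M/pM\to0$ shows that a composite of two such maps is zero on $\tilde H_*(-;M)$.

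If $p=2$, then $\mathbf E$ is a product of Eilenberg–MacLane spectra, because $\mathbf L(R)_{(2)}$ is one [TW]. So two refinements kill $\tilde H_i(-;\mathbf E)$.

If $\dim Z\le m$, we use only covers with nerves of dimension at most $m$. Each pair of refinements lowers the Atiyah–Hirzebruch filtration of $\tilde H_i(-;\mathbf E)$, which has $m+1$ steps. So $2(m+1)$ refinements kill this group. ∎

**Theorem 2.3.** *Let $B\Gamma$ be a finite complex, let $R$ be as in Theorem 2, and let $p$ be a prime for which $Z=\overline{E\Gamma}$ is mod $p$ acyclic. If $p=2$ or $\dim Z<\infty$, then the kernel of $A_*:H_i(B\Gamma;\mathbf L(R))\to L_i(R\Gamma)$ is finite of order prime to $p$.*

*Proof.* By Theorem 2.1, $\ker A_*$ lies in $D=\ker(\partial^{h\Gamma}\circ e)_*$. Homotopy fixed points preserve fibration sequences, so by (1) the group $D$ is a quotient of $\pi_i(\tilde{\mathbf H}(Z;\mathbf L(R))^{h\Gamma})$. They also preserve equivalences, so Lemma 2.2 gives $pD=D$. Finally $D$ is finitely generated, because $H_i(B\Gamma;\mathbf L(R))$ is. Hence $D$ is finite of order prime to $p$. ∎

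Theorem 1 is the case $p=2$, $R=\mathbf Z$.

## §3 Mod $p$ acyclicity in finite asymptotic dimension

A family of subsets of $X$ is *$r$-disjoint* if points of distinct members are more than $r$ apart. We have $\operatorname{asdim}X\le n$ if, for every $r$, there are $n+1$ uniformly bounded $r$-disjoint families which together cover $X$. The space $X$ is *uniformly contractible* if there is a function $S$ such that every inclusion $B_r(x)\subset B_{S(r)}(x)$ is null-homotopic.

Subsets $P,Q\subset X$ *diverge* if $\{x\in P: d(x,Q)\le r\}$ is bounded for every $r$. Bars denote closures in $\bar X$. We need one well-known property of the Higson compactification [DKU], and we include its proof.

**Proposition 3.1.** *Subsets $P,Q$ of a proper metric space $X$ diverge if and only if $\bar P\cap\bar Q\cap\nu X=\emptyset$.*

*Proof.* Neither condition changes when a bounded set is removed from $P$.

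If $\bar P\cap\bar Q$ misses $\nu X$, it is a compact subset of $X$, so we may assume that it is empty. A Urysohn function separating $\bar P$ from $\bar Q$ has decaying variation, so $P$ and $Q$ diverge.

Conversely, let $P$ and $Q$ diverge. We may assume that $d(P,Q)\ge1$ and that both are nonempty. Then $s(x)=d(x,P)+d(x,Q)$ is positive and tends to infinity with $\|x\|$. The function $f(x)=d(x,P)/s(x)$ satisfies $|f(x)-f(y)|\le3d(x,y)/s(x)$, so it extends to $\bar X$. The extension is $0$ on $\bar P$ and $1$ on $\bar Q$. ∎

**Lemma 3.2.** *Let $X$ be a uniformly contractible proper metric space with $\operatorname{asdim}X\le n$. Let $U\subset\bar X$ be an open neighborhood of $\xi\in\nu X$, and let $c$ be a locally constant function on $U\cap X$ with finitely many values. Then $\xi$ has an open neighborhood $V\subset U$ such that*

1. *$V\cap X$ is a disjoint union of open sets, each null-homotopic in $U\cap X$;*
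2. *$c$ is constant on $V\cap X$.*

*Proof.* For each $k\ge1$, cover $X$ by $2k$-disjoint families $\mathcal A_k^0,\dots,\mathcal A_k^n$ whose members have diameter at most $D_k$.

Let $P$ be the intersection of $X$ with a closed neighborhood of $\xi$ contained in $U$. Then $\xi\in\bar P\subset U$, so $P$ and $X\setminus U$ diverge by Proposition 3.1. We can therefore choose radii $0=r_0<r_1<r_2<\cdots$ with $r_k-r_{k-1}\ge2k$ such that, for all $k\geq 1$,
$$B_{S(D_k+k)}(x)\subset U\qquad\text{whenever }x\in P\text{ and }\|x\|\ge r_k.\tag{2}$$

A *piece* of *level* $k\ge1$ and *color* $i$ is a nonempty set
$$T=\{x\in P\cap A:\ r_k\le\|x\|<r_{k+1}\},\qquad A\in\mathcal A_k^i.$$
Its *thickening* is the open set $T^+=\{y\in X:d(y,T)<k\}$. We make two observations.

(a) *Each $T^+$ is null-homotopic in $U\cap X$.* Indeed, $T^+\subset B_{D_k+k}(x)$ for any $x\in T$, and (2) applies. In particular, $T^+$ lies in one path component of $U\cap X$, so $c$ takes a single value $c(T)$ on it.

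(b) *Distinct pieces of the same color, whose levels $k\le l$ have the same parity, have disjoint thickenings.* If $k=l$, this holds because $\mathcal A_k^i$ is $2k$-disjoint. If $l\ge k+2$, it holds because points of the two pieces are more than $r_l-r_{l-1}\ge2l>k+l$ apart.

Now sort the pieces into finitely many classes according to their color, the parity of their level, and the value $c(T)$. The pieces cover all of $P$ but a bounded set, and closure commutes with finite unions. So there is one class whose union $Q$ has $\xi$ in its closure. Let $W\subset U\cap X$ be the union of the thickenings of the pieces in that class.

A point of $Q$ of norm at least $r_k$ lies in a piece of that class of level at least $k$, so its distance from $X\setminus W$ is at least $k$. Thus $Q$ and $X\setminus W$ diverge, and Proposition 3.1 gives $\xi\notin\overline{X\setminus W}$. Put $V=U\setminus\overline{X\setminus W}$. Since $W$ is open in $X$, we have $V\cap X=W$. Assertion 1 follows from (a) and (b), and assertion 2 from the choice of the class. ∎

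From now on, $H^*(-;G)$ is sheaf cohomology with constant coefficients. It agrees with Čech cohomology on paracompact Hausdorff spaces, in particular on $\bar X$ and on all subsets of $X$. It is homotopy invariant, it takes disjoint unions of open sets to products, and $H^0$ is the group of locally constant functions. We use two further textbook facts; see [Br] for background.

*The Leray spectral sequence.* For a map $j:X\to Z$, let $R^qj_*G$ be the sheaf on $Z$ with stalks
$$(R^qj_*G)_\xi=\varinjlim_{U\ni\xi}H^q(j^{-1}U;G).$$
There is a spectral sequence $H^s(Z;R^qj_*G)\Rightarrow H^{s+q}(X;G)$. In particular, if $R^qj_*G=0$ for $q>0$, then $H^*(Z;j_*G)\cong H^*(X;G)$.

*The Milnor sequence.* If $X$ is the union of open sets $O_1\subset O_2\subset\cdots$, there is an exact sequence
$$0\to{\varprojlim}^1H^{q-1}(O_k;G)\to H^q(X;G)\to\varprojlim H^q(O_k;G)\to0.$$
It arises because the sections of a flabby resolution over the $O_k$ form a tower of surjections.

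**Theorem 3.3.** *Let $X$ be a uniformly contractible proper metric space of finite asymptotic dimension and let $G$ be a finite abelian group. Then*
$$H^*(\bar X;G)\cong H^*(X;G)\cong H^*(\mathrm{pt};G).$$

*Proof.* Let $j:X\to\bar X$ be the inclusion. We claim that $R^qj_*G=0$ for $q>0$ and that the natural map of sheaves $G\to j_*G$ is an isomorphism. Over the open set $X$ this is automatic, since there $j$ is the identity. So let $\xi\in\nu X$, and represent a germ at $\xi$ by a class $u\in H^q(U\cap X;G)$.

If $q>0$, apply Lemma 3.2 with $c$ constant. The class $u$ vanishes on each of the disjoint open sets making up $V\cap X$, hence on $V\cap X$. So its germ is zero.

If $q=0$, apply Lemma 3.2 with $c=u$. The germ of $u$ is that of a constant. Distinct constants have distinct germs, because $X$ is dense.

This proves the claim, and the Leray spectral sequence gives the first isomorphism.

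For the second, exhaust $X$ by concentric open balls $O_k$, each null-homotopic in the next. The image of $H^q(O_{k+1};G)\to H^q(O_k;G)$ is zero for $q>0$ and consists of the constants for $q=0$. Hence the $\varprojlim^1$ terms vanish, and the Milnor sequence gives $H^*(X;G)=H^*(\mathrm{pt};G)$. ∎

If $B\Gamma$ is a finite complex, then $E\Gamma$ is proper and quasi-isometric to $\Gamma$, so it has the same asymptotic dimension as $\Gamma$. It is uniformly contractible, because it is contractible and $\Gamma$ acts cocompactly by isometries. This completes the proof of Theorem 3.

REMARK. The finiteness of $G$ was used only for $q=0$. For an arbitrary abelian group $G$ the proof still gives $H^*(\bar X;j_*G)=H^*(\mathrm{pt};G)$, and therefore
$$H^q(\bar X;G)\cong H^{q-1}(\nu X;\,j_*G/G),\qquad q\ge1.$$
So all the higher cohomology of $\bar X$, including the classes found in [K] and [DF], comes from the sheaf of germs of locally constant functions modulo constants.

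Theorem 2 now follows.

**Corollary 3.4.** *For $\Gamma$ and $R$ as in Theorem 2, the assembly map $H_i(B\Gamma;\mathbf L(R))\to L_i(R\Gamma)$ has trivial kernel in every degree.*

*Proof.* Put $X=E\Gamma$. Every proper metric space satisfies $\dim\nu X\le\operatorname{asdim}X$ [DKU]. A normal space has dimension at most $m$ if some closed subset, and every closed set disjoint from that subset, has dimension at most $m$ [E, §3.1]. Hence $\dim\bar X\le\max(\operatorname{asdim}\Gamma,\dim B\Gamma)<\infty$. By Theorems 3 and 2.3, the kernel is finite of order prime to every prime. ∎

## References

[Ba] A. Bartels, *Squeezing and higher algebraic K-theory*, K-Theory 28 (2003), 19–37.

[BK] A. K. Bousfield and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer, 1972.

[Br] G. Bredon, *Sheaf Theory*, 2nd ed., Springer, 1997.

[C] A. Calder, *Cohomology of finite covers*, Trans. Amer. Math. Soc. 218 (1976), 349–352.

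[CG] G. Carlsson and B. Goldfarb, *The integral K-theoretic Novikov conjecture for groups with finite asymptotic dimension*, Invent. Math. 157 (2004), 405–418.

[CP1] G. Carlsson and E. K. Pedersen, *Controlled algebra and the Novikov conjectures for K- and L-theory*, Topology 34 (1995), 731–758.

[CP2] G. Carlsson and E. K. Pedersen, *Čech homology and the Novikov conjectures for K- and L-theory*, Math. Scand. 82 (1998), 5–47.

[DF] A. Dranishnikov and S. Ferry, *On the Higson–Roe corona*, Russian Math. Surveys 52 (1997), 1017–1028.

[DFW] A. Dranishnikov, S. Ferry and S. Weinberger, *An etale approach to the Novikov conjecture*, Comm. Pure Appl. Math. 61 (2008), 139–155. Numbering refers to arXiv:math/0509644.

[DK] A. Dranishnikov and J. Keesling, *Embedding of Higson compactification into the product of adelic solenoids*, arXiv:2205.03698.

[DKU] A. Dranishnikov, J. Keesling and V. Uspenskij, *On the Higson corona of uniformly contractible spaces*, Topology 37 (1998), 791–803.

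[E] R. Engelking, *Theory of Dimensions, Finite and Infinite*, Heldermann, 1995.

[FH] F. T. Farrell and W. C. Hsiang, *On Novikov's conjecture for non-positively curved manifolds, I*, Ann. of Math. 113 (1981), 199–209.

[H] E. Hartmann, *Coarse sheaf cohomology*, arXiv:2205.01635.

[K] J. Keesling, *The one-dimensional Čech cohomology of the Higson compactification and its corona*, Topology Proc. 19 (1994), 129–148.

[M] S. Mardešić, *Strong Shape and Homology*, Springer, 2000.

[Ro] J. Roe, *Coarse cohomology and index theory on complete Riemannian manifolds*, Mem. Amer. Math. Soc. 104 (1993), no. 497.

[TW] L. Taylor and B. Williams, *Surgery spaces: formulae and structure*, Lecture Notes in Math. 741, Springer, 1979, 170–195.

[Y] G. Yu, *The Novikov conjecture for groups with finite asymptotic dimension*, Ann. of Math. 147 (1998), 325–355.
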